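\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\dimM}{\dim_{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\title[The optimal Poincar\'e exponent]{The optimal Poincar\'e exponent
under a quasihyperbolic boundary condition}
\author{Claude}
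\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal threshold in $p$ for the $(q,p)$-Poincar\'e
inequality, $q<p$, on domains in $\R^n$ with a $\beta$-quasihyperbolic
boundary condition and a boundary of upper Minkowski dimension at most
$\lambda$. The threshold is expressed through the best possible bound in
the Koskela--Rohde dimension estimate. It is strictly below the bound of
Hurri-Syrj\"anen, Marola and V\"ah\"akangas whenever $\lambda>n-1$. In an
explicit range of parameters it has a closed form and does not depend on
$\lambda$. Outside one range of parameters we also decide whether the
inequality holds at the threshold, and both answers occur.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset\R^n$, $n\ge2$, be a bounded domain and let
$1\le p,q<\infty$. The $(q,p)$-Poincar\'e inequality on $G$ asserts that
\begin{equation}\label{poincare}
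\|u-u_G\|_{L^q(G)}\le c\,\|\nabla u\|_{L^p(G)},\qquad u\in W^{1,p}(G),
\end{equation}
where $u_G$ is the mean of $u$ and $c$ does not depend on $u$. We ask for
which exponents \eqref{poincare} follows from the $\beta$-quasihyperbolic
boundary condition of Gehring and Martio \cite{GM}
(Definition~\ref{qhbc}). Throughout, $b=2\beta/(1+\beta)$.

Koskela, Onninen and Tyson \cite{KOT} proved the $(p,p)$-inequality for
$p>n-n\beta$. Jiang and Kauranen \cite{JK} lowered this to the sharp value
$n-nb$; see \cite{JK2} for weighted versions with $q\ge p$. For $q<p$,
H\"older's inequality leaves only the case $1\le q<n-nb$. Here the best
result known to us is that of Hurri-Syrj\"anen, Marola and V\"ah\"akangas
\cite[Theorem 3.1]{HMV}: if the upper Minkowski dimension of $\partial G$
is at most $\lambda\in[n-1,n)$, then \eqref{poincare} holds for
\begin{equation}\label{old}
p>P(\lambda,b):=\frac{q(n-\lambda b)}{q+b(n-\lambda)}.
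\end{equation}
Their counterexamples are shown to satisfy the boundary condition with
$\beta/4$ in place of $\beta$, so they do not identify the best exponent
for a given $\beta$.

The present paper identifies it. For $a\ge1$, let $D(a)$ be the supremum
of $\dimM\partial G$ over all domains in $\R^n$ with a
$(1/a)$-quasihyperbolic boundary condition. Theorem~\ref{main} shows that
the optimal threshold is
\begin{equation}\label{p0}
p_0=\max_{1\le a\le1/\beta}P\big(\min\{\lambda,D(a)\},\,b_a\big),
\qquad \frac1{b_a}=\frac1b-\frac{a-1}2 .
\end{equation}
The counterexamples exist in every dimension and lose nothing in $\beta$
or $\lambda$. We allow $\lambda=n$, which means that nothing is assumed
about the dimension of the boundary. Our estimates for $D$ give the
following explicit consequences (Corollary~\ref{explicit}).
\begin{itemize}
\item The bound \eqref{old} is optimal if and only if $\lambda=n-1$.
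\item Suppose that
\begin{equation}\label{range}
q\ge\frac{n(n-1-n\beta)}{(n-1)(1+2\beta)}.
\end{equation}
Then \eqref{poincare} holds on all domains with a $\beta$-quasihyperbolic
boundary condition if and only if
\[
p>\frac{q\,(n-(n-1)b)}{q+b}.
\]
In the plane, \eqref{range} holds for every $q$ once $\beta\ge1/6$.
\item For $\lambda=n$ and fixed $q$, the difference $n-nb-p_0$ has exact
order $\beta^{2-1/n}$ as $\beta\to0$. The bound \eqref{old}, combined with
the Koskela--Rohde estimate, gives a gain of order $\beta^n$.
\end{itemize}

Two things are not achieved here. We have no closed formula for $D$;
finding one is equivalent to finding $p_0$ in all cases
(Remark~\ref{duality}). Also, the validity of \eqref{poincare} at the
single exponent $p=p_0$ is left open in one range of parameters
(Remark~\ref{window}).

The reason for \eqref{p0} is as follows. The obstructions to
\eqref{poincare} are rooms with narrow doors, as in
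\cite[Example 5.5]{KOT} and \cite[Section 4]{HMV}. If it takes
quasihyperbolic length $a\log(1/r)$ to come near a room of size $r$, the
boundary condition forces its door to have size at least about
$r^{1/b_a}$. On the other hand, there are at most about $r^{-D(a)}$ such
rooms. The bound \eqref{old} allows for the narrowest doors and the
largest number of rooms at the same time, and these are incompatible.

Section~\ref{s:not} fixes notation and introduces the finite
configurations of balls on which the proofs are based.
Section~\ref{s:poi} states the main theorem and proves the inequality for
$p>p_0$. Section~\ref{s:D} studies $D$, Section~\ref{s:sharp} contains the
counterexamples, and Section~\ref{s:crit} proves the positive result at
$p=p_0$. Explicit bounds and an application to the Neumann problem follow
in Sections~\ref{s:expl} and~\ref{s:neu}.

\section{Notation and preliminaries}\label{s:not}

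Balls $B(x,r)$ are open, and $MB$ is the concentric dilate of a ball or
cube $B$. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also
$Y\lesssim X$. Constants may depend on the exponents, the domain and other
parameters that have been fixed, but not on scales, cubes or functions.
The upper Minkowski dimension $\dimM F$ of a bounded set is the upper
limit of $\log N(r)/\log(1/r)$ as $r\to0$, where $N(r)$ is the largest
cardinality of an $r$-separated subset of $F$.

For a closed set $F$, the \emph{$F$-length} of a rectifiable curve in
$\R^n\setminus F$ is $\int ds/\dist(\cdot,F)$. It is invariant under
similarities and does not increase when $F$ is replaced by a subset. If a
curve from $x$ to $y$ has $F$-length $K$ and Euclidean length $L$, then
\begin{equation}\label{basic}
\Big|\log\frac{\dist(y,F)}{\dist(x,F)}\Big|\le K,\qquad
L\le e^K\dist(x,F).
\end{equation}
For a domain $G$ put $d(x)=\dist(x,\partial G)$. The quasihyperbolic
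distance $k_G(x,y)$ is the least $\partial G$-length of a curve from $x$
to $y$ in $G$; geodesics exist by \cite{GO}. If $B(z,R)\subset G$, then
\begin{equation}\label{ball}
k_G(x,z)\le\log^+\big(R/d(x)\big)+2,\qquad x\in G\cap\overline B(z,R),
\end{equation}
because $d\ge\max\{s,d(x)/2\}$ at distance $s$ from $x$ on the segment
$[x,z]$.

\begin{defn}\label{qhbc}
Let $0<\beta\le1$. A bounded domain $G$ has a
\emph{$\beta$-quasihyperbolic boundary condition} if, for some $x_0\in G$,
the function $k=k_G(x_0,\cdot)$ satisfies $k\le\beta^{-1}\log(1/d)+C$ in
$G$. For $\lambda\in[n-1,n]$, the class $\GG(\beta,\lambda)$ consists of
all such domains with $\dimM\partial G\le\lambda$.
\end{defn}

Geodesics $\gamma$ from $x_0$ are parametrized so that $k(\gamma(s))=s$.
In such a domain
\begin{equation}\label{speed}
|\gamma'(s)|=d(\gamma(s))\lesssim e^{-\beta s},
\end{equation}
so the part of $\gamma$ after time $s$ has Euclidean length
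$\lesssim e^{-\beta s}$. The function $D$ is nondecreasing, and the ball
shows that $D\ge n-1$. Koskela and Rohde \cite[Theorem 5.1]{KR} proved the
following.

\begin{thm}\label{KR}
There is $c_n>0$ such that $D(a)\le n-c_na^{1-n}$ for all $a\ge1$.
\end{thm}

Let $\W$ be a Whitney decomposition of $G$ into closed dyadic cubes $Q$,
with centre $x_Q$, side $\ell(Q)$ and
$\diam Q\le\dist(Q,\partial G)\le4\diam Q$. The oscillation of $k$ on $Q$
is at most $1$. Fix a geodesic $\gamma_Q$ from $x_0$ to $x_Q$. The
\emph{shadow} $S(A)$ of $A\in\W$ is the union of all $Q\in\W$ for which
$\gamma_Q$ meets $A$.

\begin{defn}
Put $o=2e_1$. A \emph{pattern} is a finite nonempty family of balls
$B_i=\overline B(z_i,\rho_i)$, with numbers $K_i$ called \emph{costs},
such that
\begin{enumerate}
\item the balls $10B_i$ are pairwise disjoint and lie in $B(0,1)$;
\item for each $i$, a curve in $\overline B(0,2)$ of
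$\bigcup_jB_j$-length at most $K_i$ joins $o$ to $\Phi_i(o)$, where
$\Phi_i(x)=z_i+\rho_ix$.
\end{enumerate}
A pattern of $N$ balls is \emph{uniform} if all of them have the same
radius $e^{-T}$ and the same cost $K$. Its \emph{type} is then
$(a,\mu)=(K/T,(\log N)/T)$.
\end{defn}

We have $a\ge1$ by \eqref{basic}, and $\mu\le n$ by comparing volumes. A
nonempty subfamily of a pattern is a pattern. The \emph{product} of
patterns $\{B_i\}$ and $\{B_j'\}$ consists of the balls $\Phi_i(B_j')$
with costs $K_i+K_j'$. It is again a pattern. Indeed, a point of $2B_i$ is
within $3\rho_i$ of the balls $\Phi_i(B_j')$ and at least $8\rho_i$ away
from all the others, so the curves can be concatenated without loss.

\section{Poincar\'e inequalities}\label{s:poi}

For $q<p<n$ put
\[
t=\frac{q(n-p)}{2(p-q)},\qquad
\Lambda_\lambda(t)=\sup_{a\ge1}\big(\min\{\lambda,D(a)\}-t(a-1)\big).
\]
Note that $n-1\le\Lambda_\lambda(t)\le\Lambda_n(t)\le n$. The number
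$P(\mu,b_a)$ is the mean of $n-nb_a$ and $q$ with weights $q$ and
$b_a(n-\mu)$. Hence $q<p_0\le n-nb$ when $q<n-nb$. We can now state the
main theorem.

\begin{thm}\label{main}
Let $n\ge2$, $0<\beta\le1$, $\lambda\in[n-1,n]$ and $1\le q<n-nb$, and
define $p_0$ by \eqref{p0}.
\begin{enumerate}
\item[(i)] If $p>p_0$, then \eqref{poincare} holds on every
$G\in\GG(\beta,\lambda)$.
\item[(ii)] If $1\le p<p_0$, then \eqref{poincare} fails on some
$G\in\GG(\beta,\lambda)$.
\item[(iii)] If $p=p_0$, and $\Lambda_\lambda(t)=n-1$ or
$\Lambda_\lambda(t)<\Lambda_n(t)$, then \eqref{poincare} fails on some
$G\in\GG(\beta,\lambda)$.
\item[(iv)] If $p=p_0$ and $\Lambda_\lambda(t)=\Lambda_n(t)>2t$, then
\eqref{poincare} holds on every $G\in\GG(\beta,\lambda)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{window}
The only case not covered is $p=p_0$ with
$n-1<\Lambda_\lambda(t)=\Lambda_n(t)\le2t$. By Theorem~\ref{D} below, it
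can occur only if $(n-1)/2<t<n-1$.
\end{rem}

\noindent\emph{Preparations for the proof.}
By H\"older's inequality it suffices to consider $q<p<n$. Put
\[
\theta=\frac{pq}{p-q},\qquad \nu=\frac{np}{p-q},\qquad
\sigma=\nu-\frac{2t}b=n+\theta-t\Big(\frac1\beta-1\Big).
\]
Multiplying out shows that, for $1\le a\le1/\beta$ and $\mu\le n$,
\begin{equation}\label{sign1}
\operatorname{sgn}\big(p-P(\mu,b_a)\big)
=\operatorname{sgn}\big(\sigma+t(a-1)-\mu\big).
\end{equation}
For $a\ge1/\beta$ we have $\sigma+t(a-1)-\mu\ge\theta$. The function $D$
is continuous; this is part of Theorem~\ref{D}, whose proof uses only
Lemmas~\ref{points} and~\ref{cantor} from this section. Therefore
\begin{equation}\label{sign}
\operatorname{sgn}(p-p_0)
=\operatorname{sgn}\big(\sigma-\Lambda_\lambda(t)\big).
\end{equation}

The first lemma turns a set of accessible points into a pattern.

\begin{lem}\label{points}
Let $M\ge1$ and $\eps,r\in(0,1]$, and let $F\ne\emptyset$ be
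$r$-separated with $\diam F\le M$. Suppose that for each $\xi\in F$ a
curve of $F$-length at most $K$ starts at distance at least $1/M$ from $F$
and ends in $\overline B(\xi,Mr)$. Then there is a uniform pattern with at
least $\sharp F/C$ balls, radius $\eps r/40$ and cost $(1+\eps)K+C$, where
$C=C(n,M,\eps)$.
\end{lem}

\begin{proof}
Some ball of radius $1/(10M)$ centred in $F$ contains at least
$\sharp F/C$ points of $F$. Discard the other points and map this ball
onto $B(0,1/2)$ by a similarity. Now $F\subset B(0,1/2)$ is still
$r$-separated. The curve for $\xi$ starts outside $B(0,5)$ and ends within
$5M^2r$ of $\xi$.

In each ball $B(\xi',r/4)$, $\xi'\in F$, project the curve radially onto
the boundary sphere. This does not increase the $F$-length, since
$\dist(x,F)=|x-\xi'|$ there. Continue the curve to $\xi+(r/4)e_1$ along a
segment whose chords through these balls are replaced by shortest arcs.
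Replace the part before the last point on $\partial B(0,2)$ by an arc of
that sphere starting at $o$. The new curve lies in $\overline B(0,2)$,
keeps distance $r/4$ from $F$, and has $F$-length at most $K+C$.

Enlarging the points of $F$ to balls of radius $\rho=\eps r/40$ multiplies
this length by at most $(1-\eps/10)^{-1}\le1+\eps$. A last segment to
$\xi+2\rho e_1$ adds at most $10/\eps$.
\end{proof}

Conversely, patterns produce domains. Let $\PP_1,\PP_2,\dots$ be uniform
patterns, and let the product $\PP_1\cdots\PP_j$ have $n_j$ balls, radius
$r_j$ and cost $\kappa_j$. Its similarities $\Phi$ are the \emph{maps of
level $j$}. The identity has level $0$, with $n_0=r_0=1$ and
$\kappa_0=0$. The associated \emph{Cantor domain} is
\[
G=B(0,10)\setminus X,\qquad
X=\bigcap_j\ \bigcup_{\Phi\text{ of level }j}\Phi(\overline B(0,1)).
\]
Let $Y_j$ be $\overline B(0,9)$ with the interiors of the balls $9B$,
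$B\in\PP_{j+1}$, removed. The sets $\Phi(Y_j)$, with $\Phi$ of level
$j\ge0$, cover $G\cap\overline B(0,9)$, and $d\le10r_j$ on $\Phi(Y_j)$.
The part of $\partial G$ in $\Phi(B(0,5))$ lies in the balls $\Phi(B)$,
$B\in\PP_{j+1}$. So concatenating the curves of the patterns gives
\begin{equation}\label{descent}
k_G(o,\Phi(o))\le\kappa_j\qquad\text{for $\Phi$ of level $j$.}
\end{equation}

\begin{lem}\label{cantor}
The type $(a,\mu)$ of a uniform pattern satisfies $\mu\le D(a)$.
\end{lem}

\begin{proof}
Take all $\PP_j$ equal to the given pattern. The set $Y_j=Y_0$ is compact
and connected, and $d\asymp r_j$ on $\Phi(Y_j)$. By \eqref{descent},
\[
k_G(o,x)\le a\log(1/r_j)+C\le a\log(1/d(x))+C,\qquad x\in\Phi(Y_j).
\]
Points with $|x|>9$ are joined radially to $Y_0$. Thus $G$ has a
$(1/a)$-quasihyperbolic boundary condition. Its boundary contains
$n_j=r_j^{-\mu}$ points that are $r_j$-separated, so
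$\dimM\partial G\ge\mu$.
\end{proof}

Now let $G\in\GG(\beta,\lambda)$, scaled so that $\diam G\le1$. We sort
the Whitney cubes by size and by distance from $x_0$. For integers
$j,m\ge0$ let
\[
\W_{j,m}=\{A\in\W:\ \ell(A)=2^{-j},\ m\le k(x_A)<m+1\}.
\]
To a nonempty class, and to each of its cubes, we attach the numbers
\[
w=2^{-j},\qquad r=(we^{-m})^{b/2},\qquad E=m+\log w .
\]
They satisfy $-C\le E\le(2/b)\log(1/r)$, by \eqref{basic}, and
\begin{equation}\label{ident}
m=\beta^{-1}\log(1/r)-\log(r/w),\qquad w^{-2t}=r^{\sigma-\nu}e^{-tE}.
\end{equation}
Let $A\in\W_{j,m}$ and $0<\rho\le1$. Go back from $x_A$ along $\gamma_A$
for time $\log^+(\rho/w)$, stopping if $x_0$ is reached. By \eqref{basic}
this gives a point $y\in G$ with
\begin{equation}\label{approach}
|y-x_A|\le5\sqrt n\,\rho,\qquad k(y)\le E+\log(1/\rho)+C.
\end{equation}

The inclusion in the next lemma refines the bound
$\diam S(A)\lesssim w^b$ of \cite[Lemma 6]{JK}, since
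$r=w^be^{-bE/2}$.

\begin{lem}\label{shadows}
The shadows of the cubes $A\in\W_{j,m}$ have bounded overlap, and
$S(A)\subset B(x_A,Cr)$. For every $\eps>0$,
\[
\sum_{A\in\W_{j,m}}|S(A)|\le C_\eps\,r^{\,n-\Lambda_\lambda(t)-\eps}e^{tE}.
\]
\end{lem}

\begin{proof}
A geodesic $\gamma_Q$ can meet cubes of $\W_{j,m}$ only at times in
$[m-1,m+2]$. By \eqref{basic} it meets boundedly many of them, which gives
the bounded overlap. After it meets $A$, \eqref{basic} and \eqref{speed}
give
\[
|\gamma_Q'(s)|=d(\gamma_Q(s))\lesssim\min\{we^{s-m},e^{-\beta s}\}.
\]
As a function on $\R$, this minimum has largest value $r$ and integral
$(1+1/\beta)r$. Hence $w$, $\ell(Q)$ and $|x_Q-x_A|$ are all
$\lesssim r$, and the inclusion follows.

Choose for each $A\in\W_{j,m}$ a point of $\partial G$ nearest to $x_A$,
and let $F$ be a maximal $r$-separated subset of these points. By the
above, $\sum|S(A)|\lesssim r^n\sharp F$. Let $\eps\le1$. By
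\eqref{approach} with $\rho=r$, Lemma~\ref{points} applies to $F$ with
$K=E+\log(1/r)+C$. It gives a pattern with $T=\log(40/(\eps r))$ and
$aT=(1+\eps)K+C_\eps$. By Lemma~\ref{cantor},
$\log\sharp F\le D(a)T+C_\eps$. Since $F\subset\partial G$, also
$\log\sharp F\le(\lambda+\eps)T+C_\eps$. Therefore
\begin{align*}
\log\sharp F&\le\big(\Lambda_\lambda(t)+t(a-1)+\eps\big)T+C_\eps\\
&\le\big(\Lambda_\lambda(t)+c\eps\big)\log(1/r)+tE+C_\eps ,
\end{align*}
where $c=1+t(1+2/b)$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(i)}]
Let $u\in W^{1,p}(G)$ and $g_A=\|\nabla u\|_{L^p(\frac98A)}$, so that
$\sum g_A^p\lesssim\|\nabla u\|_p^p$. We begin with the standard chaining
argument, as in \cite{HMV}. If Whitney cubes $A$ and $A'$ touch, the means
of $u$ over $\frac98A$ and $\frac98A'$ differ by at most
$C\ell(A)^{1-n/p}(g_A+g_{A'})$. Summing along a chain of distinct cubes
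meeting $\gamma_Q$, and using the Poincar\'e inequality in each
$\frac98Q$, we get
\begin{equation}\label{chain}
\|u-u_G\|_q\lesssim\|\nabla u\|_p+\Big\|\sum_{A\in\W}f_A\Big\|_q,
\qquad f_A=\ell(A)^{1-n/p}g_A\chi_{S(A)} .
\end{equation}
Let $\delta\ge0$, and let $\mathcal A\subset\W_{j,m}$ consist of cubes
with $|S(A)|\lesssim r^{n(1+\delta)}$. Bounded overlap, H\"older's
inequality, Lemma~\ref{shadows} and \eqref{ident} give
\begin{equation}\label{class}
\begin{split}
\Big\|\sum_{A\in\mathcal A}f_A\Big\|_q
&\lesssim\|\nabla u\|_p
\Big(w^{-2t}\sum_{A\in\mathcal A}|S(A)|^{\nu/n}\Big)^{1/\theta}\\
&\le C_\eps\|\nabla u\|_p\,
r^{(\sigma-\Lambda_\lambda(t)+\delta(\nu-n)-\eps)/\theta}.
\end{split}
\end{equation}
Take $\delta=0$ and $\mathcal A=\W_{j,m}$. By \eqref{sign} the exponent is
positive for small $\eps$. Every positive power of
$r=(2^{-j}e^{-m})^{b/2}$ is summable over $j,m\ge0$, so \eqref{poincare}
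follows.
\end{proof}

\section{The largest dimension of the boundary}\label{s:D}

The result of this section describes $D$. It shows in particular that
Theorem~\ref{KR} has the right order in every dimension, a point raised in
\cite[Remark 5.2]{HMV}. For estimates of $\beta$ in specific planar
fractal domains, see \cite{HK}.

\begin{thm}\label{D}
The function $D$ is concave and continuous on $[1,\infty)$, and the types
of uniform patterns form a dense subset of
$H=\{(a,\mu):a\ge1,\ 0\le\mu\le D(a)\}$. Moreover,
\[
D(a)\le(n-1)a\qquad\text{and}\qquad n-D(a)\asymp a^{1-n}.
\]
\end{thm}

The linear bound rests on a variant, for balls of unequal radii, of
Kneser's inequality for parallel sets \cite{K}.

\begin{lem}\label{perimeter}
Let $V$ be a finite union of open balls, let $U_1,\dots,U_N\subset V$ be
open balls, and let $\Theta\ge1$. Then $V'=V\cup\bigcup_i\Theta U_i$
satisfies $\HH(\partial V')\le\Theta^{n-1}\HH(\partial V)$.
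\end{lem}

\begin{proof}
We may assume that the balls $U_i=B(x_i,s_i)$ have distinct centres. Put
$g_i=|x-x_i|/s_i$, $g=\min_ig_i$ and $v_i=(x-x_i)/|x-x_i|$. The cells
\[
\Omega_i=\{g_i<\Theta,\ g_i<g_j\text{ for all }j\ne i\}
\setminus\overline V
\]
are bounded by pieces of finitely many spheres and hyperplanes. On
$\overline{\Omega_i}$ we have $g_i\ge1$, so the field $g_i^{1-n}v_i$ is
smooth, divergence free and of norm at most $1$. Its outward fluxes,
summed over all cells, add up to zero.

On $\{g=\Theta\}\setminus\overline V$ the flux density is $\Theta^{1-n}$.
On $\partial V$ it is at least $-1$ where $g<\Theta$, and nonnegative
where $g=\Theta$. On an interface between $\Omega_i$ and $\Omega_j$, the
outer normal of $\Omega_i$ has the direction of $\nabla g_i-\nabla g_j$.
So the two densities there add up to a positive multiple of
\[
(v_i-v_j)\cdot(v_i/s_i-v_j/s_j)=(1/s_i+1/s_j)(1-v_i\cdot v_j)\ge0 .
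\]
Hence
$\HH(\{g=\Theta\}\setminus\overline V)
\le\Theta^{n-1}\HH(\partial V\cap\{g<\Theta\})$.
The rest of $\partial V'$ lies in $\partial V\cap\{g\ge\Theta\}$.
\end{proof}

\begin{lem}\label{linear}
The type $(a,\mu)$ of a uniform pattern satisfies $\mu\le(n-1)a$.
\end{lem}

\begin{proof}
Let the pattern have $N$ balls, radius $\rho=e^{-T}$ and cost $K$.
Parametrize its $i$th curve $\gamma$ by arc length, and let
$\delta(s)\le3$ be the distance from $\gamma(s)$ to the balls. The
function
\[
h(s)=\int_0^s\frac{du}{\delta(u)}+\log\frac{\delta(s)}{\delta(0)}
\]
has derivative $(1+\delta')/\delta\ge0$, and its final value is at most
$K-T$. For $u\ge s$, the function $\psi(u)=u-s+\delta(u)$ satisfies
$\psi'=\delta h'\le\psi h'$. It follows that
\[
B(\gamma(u),\delta(u))\subset B(\gamma(s),\psi(u))
\subset e^{h(u)-h(s)}B(\gamma(s),\delta(s)).
\]
Choose an integer $m$ so large that $\Theta=e^{(K-T)/m}\le1+\rho/6$.
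Dividing the range of $h$ into $m$ equal parts, we obtain balls
$U_{i,0},\dots,U_{i,m}$ of the form $B(\gamma(s),\delta(s))$ with
$U_{i,l+1}\subset\Theta U_{i,l}$. The first is a ball $V_0$ centred at $o$
and independent of $i$, and the last is $B(z_i+2\rho e_1,\rho)$.

Put $V_{l+1}=V_l\cup\bigcup_i\Theta U_{i,l}$. By induction
$U_{i,l}\subset V_l$, so Lemma~\ref{perimeter} gives
$\HH(\partial V_m)\le C_ne^{(n-1)(K-T)}$. The set $V_m$ contains
$B(z_i+2\rho e_1,\rho)$ and, by the choice of $\Theta$, misses
$B(z_i,\rho/2)$. Hence the projection of
$\partial V_m\cap B(z_i,3\rho)$ along $e_1$ contains an
$(n-1)$-dimensional ball of radius $\rho/2$. Summing over $i$ gives
$N\le C_ne^{(n-1)K}$. Applying this to high powers of the pattern removes
the constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
All types lie in $H$ by Lemma~\ref{cantor}. Conversely, let
$0<\mu<D(a)$. There is a domain $G$ with a $(1/a)$-quasihyperbolic
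boundary condition whose boundary contains, for arbitrarily small $r$, an
$r$-separated set $F$ of at least $r^{-\mu}$ points. For $\xi\in F$ take a
geodesic from $x_0$ to a point of $B(\xi,r)$, and stop it at time
$a\log(1/r)$ if it has not ended. By \eqref{speed} it ends within $Cr$ of
$\xi$. Lemma~\ref{points} gives, after superfluous balls are discarded,
patterns whose types tend to $((1+\eps)a,\mu)$. So the closure of the set
of types is $\overline H$. Lemma~\ref{linear} now gives
$D(a)\le(n-1)a$. In particular $D(1)=D(1+)=n-1$.

Given uniform patterns of radii $e^{-T}$ and $e^{-T'}$, the product of $l$
copies of the first and $l'$ copies of the second has as its type the mean
of their types with weights $lT$ and $l'T'$. Hence $\overline H$ is
convex. So $a\mapsto D(a+)$ is concave, and therefore continuous on
$(1,\infty)$. As $D$ is monotone, $D(a+)=D(a)$.

By Theorem~\ref{KR}, it remains to prove $n-D(a)\lesssim a^{1-n}$ for
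large $a$. Identify the dyadic subcubes of $[0,1]^n$ of generation $m$
with words of length $m$ in $2^n$ letters. Call a word of length $l$
forbidden if its cube touches an edge, that is, a one-dimensional face, of
$[0,1]^n$. The proportion $h$ of forbidden words is at most
$n2^{n-1}2^{-l(n-1)}$. Take $l$ so large that $hl\le1/4$.

Let $c_m$ be the number of words of length $m$ with no forbidden factor,
and let $c_m=0$ for $m<0$. We use a counting argument familiar from
symbolic dynamics, cf.\ \cite{Mi,R}. Appending a letter gives
$c_{m+1}\ge2^nc_m-h2^{nl}c_{m+1-l}$. Since $(1-2h)^{l-1}\ge1/2$,
induction yields $c_{m+1}\ge2^n(1-2h)c_m$.

Let $F$ consist of the centres of these $c_m$ cubes. For $j\le m-l$, it
has distance at least $2^{-j-l}$ from all edges of dyadic cubes of
generation $j$. Each such edge therefore has $F$-length at most $2^l$.
Starting from the origin and using at most $n$ edges of each generation,
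we reach a corner of any prescribed cube of generation $m-l$. Thus
Lemma~\ref{points} applies with $r=2^{-m}$, $M=\sqrt n\,2^l$, $K=n2^lm$
and $\eps=1$. Letting $m\to\infty$ and using Lemma~\ref{cantor}, we get
\[
D(3n2^l)\ge n+\log_2(1-2h)\ge n-C_n2^{-l(n-1)}.\qedhere
\]
\end{proof}

\section{Sharpness of the exponent}\label{s:sharp}

Both constructions in this section use rooms. A \emph{room} in $G$ is a
ball $B(z,r)\subset G$ with a \emph{door} $B(y,w)\subset G$, where
$|y-z|=r$ and $w\le r/2$, such that $G\cap\partial B(z,r)\subset B(y,w)$.
The function equal to $\min\{1,(|x-y|/w-1)^+\}$ in the room and to zero
elsewhere belongs to $W^{1,p}(G)$. It equals $1$ on half of the room. The
sum $u$ of these functions over $N$ disjoint rooms with the same $r$ and
$w$ satisfies $\|u\|_q^q\gtrsim Nr^n$ and
$\|\nabla u\|_p^p\lesssim Nw^{n-p}$. Thus
\begin{equation}\label{test}
\big(\|u\|_q/\|\nabla u\|_p\big)^\theta\gtrsim Nr^\nu w^{-2t}.
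\end{equation}
All our test functions vanish on a fixed open subset of $G$. For such
functions, \eqref{poincare} would imply $\|u\|_q\lesssim\|\nabla u\|_p$.

\begin{prop}\label{fractal}
Suppose that for each $\eps>0$ there is a uniform pattern whose type
satisfies $\mu\le\lambda+\eps$ and $\mu-t(a-1)>\sigma$. Then
\eqref{poincare} fails on some $G\in\GG(\beta,\lambda)$.
\end{prop}

\begin{proof}
Since $\mu\le n$, these patterns have $a<1/\beta-\theta/t$. Consider the
Cantor domain of a sequence $\PP_j$ of them, to be chosen below, and write
$T_j=\log(1/r_j)$. Then $\kappa_j\le(1/\beta-\theta/t)T_j$, so we can
define $\omega_j\in(0,1/2]$ by
\begin{equation}\label{door}
\kappa_j+2\log\frac1{2\omega_j}=\frac{T_j}\beta .
\end{equation}
Let $R=B(7e_1,1)$. For each map $\Phi$ of level $j\ge0$, remove the
\emph{wall} $\Phi(\partial R\setminus B(6e_1,\omega_j))$ from the Cantor
domain. Walls of increasing level accumulate only on $X$, so the remaining
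set $G$ is open. The proof of \eqref{descent} still applies.

Let $x\in G\cap\Phi(Y_j)$. If $x\in\Phi(R)$, we pass through
$\Phi(6e_1)$ and apply \eqref{ball} in $\Phi(B(4e_1,2))$ and in
$\Phi(R)$. This gives
\begin{equation}\label{in}
k_G(o,x)\le\kappa_j+2\log(1/\omega_j)+\log(10r_j/d(x))+C .
\end{equation}
The set $Y_j'=Y_j\setminus B(7e_1,3/2)$ is compact and connected, and
$d\ge r_{j+1}$ on $\Phi(Y_j')$. If $x$ lies in neither $\Phi(R)$ nor
$\Phi(Y_j')$, it lies in the closure of a ball in $G$ of radius $r_j/2$
centred in $\Phi(Y_j')$. So for $x\notin\Phi(R)$,
\begin{equation}\label{out}
k_G(o,x)\le\kappa_j+c(\PP_{j+1})+\log(10r_j/d(x)),
\end{equation}
where $c(\PP)$ depends only on the pattern $\PP$. In particular $G$ is
connected.

Now take the patterns for $\eps=1,1/2,1/3,\dots$ in turn, and repeat each
many times before passing to the next. A pattern of radius $e^{-T}$
multiplies $n_jr_j^{\sigma-t}e^{-t\kappa_j}$ by
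$e^{T(\mu-t(a-1)-\sigma)}>1$. With enough repetitions, therefore,
\[
n_jr_j^{\sigma-t}e^{-t\kappa_j}\to\infty,\qquad
c(\PP_{j+1})=o(T_j),\qquad \log n_{j+1}\le(\lambda+o(1))T_j .
\]
Since $d(x)\le10r_j$, both \eqref{in} and \eqref{out} now give
$k_G(o,x)\le\beta^{-1}\log(1/d(x))+C$. Points with $|x|>9$ are joined
radially to $Y_0$.

Let $\lambda'>\lambda$ and $r_{j+1}\le r<r_j$. The set $X$ and the walls
of level above $j$ are covered by $Cn_{j+1}$ balls of radius $r$. Hence
$\partial G$ is covered by
\[
Cn_{j+1}+C\sum_{i\le j}n_i(r_i/r)^{n-1}\lesssim r^{-\lambda'}
\]
such balls, and $G\in\GG(\beta,\lambda)$. Finally, by \eqref{door}, the
right side of \eqref{test} for the rooms of level $j$ is
\[
n_jr_j^\nu(\omega_jr_j)^{-2t}=4^tn_jr_j^{\sigma-t}e^{-t\kappa_j}\to\infty.
\qedhere
\]
\end{proof}

\begin{prop}\label{flat}
If $\sigma\le n-1$, then \eqref{poincare} fails on some
$G\in\GG(\beta,n-1)$.
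\end{prop}

\begin{proof}
The hypothesis forces $b<1$. We choose inductively small radii $r_j$ with
$r_{j+1}\le r_j/2$ and $w_j:=r_j^{1/b}\le r_j/2$, and $10r_j$-separated
sets $F_j\subset\partial B(0,1)$ with $\sharp F_j\asymp r_j^{1-n}$, so
that the sets
\[
B((1+r_j)y,r_j)\cup B(y,w_j),\qquad y\in F_j,\quad j\ge1,
\]
have pairwise disjoint closures. This is possible because the closures of
the sets already chosen meet the unit sphere in caps of total area
$\lesssim\sum_j(w_j/r_j)^{n-1}$, which is small if $r_1$ is small. So a
compact part of the sphere, with half its area, has positive distance from
them, and the next $F_j$ is chosen there with $r_j$ small enough.

Let $G$ be the union of $B(0,1)$ and all these sets. If $x$ is in a set of
generation $j$, then $d(x)\le4r_j$. Applying \eqref{ball} in the unit
ball, the door and the room gives
\[
k_G(0,x)\le\log\frac1{w_j}+\log\frac{r_j}{w_j}+\log\frac{4r_j}{d(x)}+C
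\le\frac1\beta\log\frac1{d(x)}+C,
\]
because $2/b-1=1/\beta$. For $x\in B(0,1)$, \eqref{ball} applies directly.
The generations with $r_j<r$ lie within $2r$ of the unit sphere. Each of
the remaining $O(\log(1/r))$ generations has boundary covered by
$Cr^{1-n}$ balls of radius $r$. Thus $G\in\GG(\beta,n-1)$.

By \eqref{test}, generation $j$ carries a function $u_j$ with
$\|\nabla u_j\|_p=1$ and $\|u_j\|_q^\theta\gtrsim r_j^{\sigma-n+1}\ge1$.
As in \cite{HMV}, we add many generations. The function
$u=u_1+\dots+u_m$ has $\|u\|_q\gtrsim m^{1/q}$ and
$\|\nabla u\|_p=m^{1/p}$, so \eqref{poincare} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(ii)} and {\rm(iii)}]
Choose $(a_0,\mu_0)\in H$ with $\mu_0\le\lambda$ and
$\mu_0-t(a_0-1)=\Lambda_\lambda(t)$. In (ii) we have
$\sigma<\Lambda_\lambda(t)$ by \eqref{sign}. Types close to
$(a_0,\mu_0)$, which exist by Theorem~\ref{D}, satisfy the hypothesis of
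Proposition~\ref{fractal}.

In (iii) we have $\sigma=\Lambda_\lambda(t)$. If this equals $n-1$, use
Proposition~\ref{flat}. If it is less than $\Lambda_n(t)$, then
$\mu-t(a-1)>\sigma$ at some point of $H$. The same inequality holds on the
open segment from that point to $(a_0,\mu_0)$, and the segment lies in $H$
by convexity. Approximating its points near $(a_0,\mu_0)$ by types, we can
again apply Proposition~\ref{fractal}.
\end{proof}

\section{The inequality at the critical exponent}\label{s:crit}

In this section $\sigma=\Lambda_\lambda(t)=\Lambda_n(t)>2t$, and we write
$\tau=\sigma-t>t$. Estimate \eqref{class} no longer decays, so all scales
must be treated together. The following lemma does this. Its curves need
only come near the balls, which may be screened off by much smaller ones.

\begin{lem}\label{touch}
Let $M\ge2$, and let $B_i=\overline B(z_i,\rho_i)$ be finitely many balls
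such that the balls $10B_i$ are pairwise disjoint and lie in $B(v,s)$.
Suppose that each $MB_i$ is reached from $\R^n\setminus B(v,2s)$ by a
curve of $\bigcup_jB_j$-length at most $K_i$. Then
\[
\sum_i\rho_i^\tau e^{-tK_i}\le Cs^\tau,\qquad C=C(n,t,\sigma,M).
\]
\end{lem}

\begin{proof}
We may assume that $B(v,s)=B(0,1)$. Constants depend on the parameter
$\eps$ introduced below only where this is indicated.

\emph{Step 1: the case $M=2$.}
Cut the $i$th curve so that it runs from $\partial B(0,2)$ to
$\partial(2B_i)$ inside $\overline B(0,2)$, and add an arc on each of these
spheres. This gives a pattern, of $N$ balls say, with costs $K_i+4\pi$.
Let $Z=\sum\rho_i^\tau e^{-t(K_i+4\pi)}$. The corresponding sum for the
$l$th power of the pattern is $Z^l$. Group the balls of this power
according to how often each index occurs in their addresses. This splits
it into at most $(l+1)^N$ uniform patterns. Each contributes
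$e^{T(\mu-t(a-1)-\sigma)}$, which is at most $1$ by Lemma~\ref{cantor}.
Letting $l\to\infty$ gives $Z\le1$.

\emph{Step 2: choice of gates.}
For general $M$, discard the boundedly many balls with
$\rho_i\ge1/(2M)$. Fix $\alpha\in[1/2,1)$ with $t/\alpha<\tau$. Let
$\eps\le1/(4M)$ be small, with $t/(2\eps)\ge\tau+n+1$. Let $K(x,s)$ be the
infimum of the $\bigcup_jB_j$-lengths of curves from
$\R^n\setminus B(0,2)$ to $\overline B(x,s)$. This function is kept fixed
when we pass to subfamilies.

Put $h_i(x)=2M\rho_i-|x-z_i|$. As in the usual point-picking argument,
choose $x_i\in B(z_i,2M\rho_i)$ at which
$K(x,\eps h_i(x))-\eps^{-1}\log h_i(x)$ is within $1$ of its infimum. Put
$s_i=\eps h_i(x_i)\le2M\eps\rho_i\le\rho_i$. For all
$x\in B(z_i,2M\rho_i)$,
\begin{equation}\label{gate}
e^{-tK(x,\eps h_i(x))}\le
e^t\,e^{-tK(x_i,s_i)}\big(h_i(x_i)/h_i(x)\big)^{t/\eps}.
\end{equation}
Define $W_i=\rho_i^\tau(s_i/\rho_i)^{t/\alpha}e^{-tK(x_i,s_i)}$. Applying
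\eqref{gate} at the end of the $i$th curve, where $h_i\ge M\rho_i$, we get
\begin{equation}\label{compare}
\rho_i^\tau e^{-tK_i}\le C_\eps(s_i/\rho_i)\,W_i .
\end{equation}

Write $j\ll i$ if $1000M\rho_j\le s_i$. Call a set of indices
\emph{sparse} if any two distinct members with $\rho_j\le\rho_i$ satisfy
$j\ll i$ or $|z_i-z_j|\ge10M\rho_i$. For $l\ge0$, the indices with
$2^{-l-1}<s_i/\rho_i\le2^{-l}$ split into at most $C(l+1)$ sparse sets. To
see this, sort them by $\lfloor\log_2\rho_i\rfloor$ modulo $l+C$, and
colour the disjoint balls of each dyadic size with boundedly many colours.
By \eqref{compare}, it is enough to bound $\sum W_i$ on sparse sets.

\emph{Step 3: free sets.}
Let
\[
\Gamma_i=\big\{x:\ h_i(x)\ge h_i(x_i)-4s_i+\tfrac{1-\alpha}2|x-x_i|\big\}.
\]
On $\Gamma_i$ we have $h_i\ge h_i(x_i)/2$. By the triangle inequality,
$\Gamma_i$ contains $B(y,3s_i+\alpha|y-x_i|)$ for every $y\in[x_i,z_i]$.
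Say that $j$ \emph{obstructs} $i$ if $j\ll i$ and $z_j\in\Gamma_i$. Call a
sparse set \emph{free} if none of its members obstructs another.

Let $\JJ$ be free, remove all balls not indexed by $\JJ$, and let
$i\in\JJ$. Continue an almost shortest curve in the definition of
$K(x_i,s_i)$ straight to $x_i$ and then towards $z_i$, and stop when
$2B_i$ is first met. Balls $B_j$ with $j\ll i$ stay at distance at least
$s_i$ from the first added segment, and at least $s_i+\alpha|y-x_i|$ from
a point $y$ of the second. By sparseness and the disjointness of the balls
$10B_j$, all other balls stay at distance at least $\rho_i$ from the added
part. So $2B_i$ is reached with length at most
\[
K(x_i,s_i)+\alpha^{-1}\log(\rho_i/s_i)+C .
\]
Step 1 gives $\sum_\JJ W_i\le C$. Suppose in addition that
$10MB_i\subset B(x,s/2)$ for all $i\in\JJ$, where $B(x,s)\subset B(0,2)$.
Then we may delete the part of each original curve before it first meets
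$\overline B(x,s)$, which saves at least $K(x,s)$. Step 1 in $B(x,s/2)$
now gives
\begin{equation}\label{local}
\sum_{i\in\JJ}W_i\le Cs^\tau e^{-tK(x,s)} .
\end{equation}

\emph{Step 4: obstructing sets are light.}
We claim that, for small $\eps$,
\begin{equation}\label{half}
\sum_{j\in\JJ}W_j\le\tfrac12W_i
\qquad\text{if $\JJ$ is free and all its members obstruct $i$.}
\end{equation}
Let $\mathcal N$ be a maximal $s_i/20$-separated subset of $\Gamma_i$. For
$x\in\mathcal N$ put $s_x=\eps h_i(x)\ge s_i/2$. Each $10MB_j$,
$j\in\JJ$, lies in one of the balls $B(x,s_x/2)$. By \eqref{local} and
\eqref{gate},
\[
\sum_{j\in\JJ}W_j\le Cs_i^\tau e^{-tK(x_i,s_i)}
\sum_{x\in\mathcal N}(s_x/s_i)^{\tau-t/\eps}.
\]
Here $s_x/s_i\ge1+\eps\zeta$ with
$\zeta=\frac{1-\alpha}2|x-x_i|/s_i-4$. A term of the last sum is at most
$e^{8t}$ if $\zeta\le0$. If $\zeta>0$, it is at most
$(1+t\zeta/(2n+2))^{-n-1}$ by Bernoulli's inequality. So this sum is
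bounded independently of $\eps$, and
\[
\sum_{j\in\JJ}W_j\le C(s_i/\rho_i)^{\tau-t/\alpha}W_i
\le C(2M\eps)^{\tau-t/\alpha}W_i .
\]
Since $\tau>t/\alpha$, we can fix $\eps$ so that \eqref{half} holds.

\emph{Step 5: conclusion.}
We show by induction on cardinality that every sparse set $\JJ$ has a free
subset $\JJ_0$ with $\sum_\JJ W_j\le2\sum_{\JJ_0}W_j$. Go through $\JJ$ in
order of decreasing radius, and keep an index unless it obstructs one
already kept. The kept set $\JJ_0$ is free, and every other index
obstructs some $i\in\JJ_0$. The indices obstructing a given $i$ form a
proper subset of $\JJ$. By the induction hypothesis and \eqref{half},
their total weight is at most $W_i$. This completes the induction, and
Step 3 gives $\sum_\JJ W_j\le2C$.
\end{proof}

We return to a domain $G\in\GG(\beta,\lambda)$ with $\diam G\le1$. Put
\[
\eta=\theta/(n+\sigma),\qquad a_1=1/\beta-\eta,\qquad
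\varphi=k+a_1\log d .
\]
From $t<\sigma\le n$ we get $\eta<\theta/t\le1/\beta-1$, so $a_1>1$.

\begin{lem}\label{sum}
Let $M\ge1$. For $Q\in\W$ let $K(Q)$ be the infimum of $k$ on
$G\cap\overline B(x_Q,M\ell(Q))$, and put $c_Q=\ell(Q)^\tau e^{-tK(Q)}$.
The sum of $c_Q$ over all $Q$ with $\varphi(x_Q)\ge-M$ is finite.
\end{lem}

\begin{proof}
Consider only such cubes $Q$, and put $B_Q=\overline B(x_Q,\ell(Q)/30)$.
The balls $10B_Q$ are pairwise disjoint. Suppose $z\in B_Q\cap B(x,d(x))$.
Then $d(z)\le2d(x)$, so \eqref{ball} and $a_1>1$ give
$\varphi(z)\le\varphi(x)+C$. Hence there is $C_1\ge-\varphi(x_0)$ such
that $B(x,d(x))$ misses every $B_Q$ whenever $\varphi(x)<-C_1$.

Choose $y_Q\in G\cap30MB_Q$ with $k(y_Q)\le K(Q)+1$. Let $y_Q'$ be the
last point with $\varphi\ge-C_1$ on a geodesic from $x_0$ to $y_Q$, and
assign $Q$ to a Whitney cube $A$ containing $y_Q'$. Along the arc from
$y_Q'$ to $y_Q$, the distance to all the balls is at least $d$. So the
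length of this arc, relative to any finite union of the balls, is at most
$K(Q)+2-k(x_A)$.

Fix $A$, and put $\ell=\ell(A)$ and $L=\ell^{1-\beta\eta}$. We have
$e^{-k(x_A)}\lesssim\ell^{a_1}$ and $k(x_A)\le K(Q)+2\le k(x_Q)+2$. By
\eqref{speed}, all cubes $Q$ assigned to $A$ lie in $B(x_A,CL)$. At most
$C(L/\ell)^n$ of them have $d(x_Q)\ge\ell/100$, and each of these has
$c_Q\lesssim L^\tau e^{-tk(x_A)}$.

Cover the centres of the others by $C(L/\ell)^n$ balls $B(v,\ell/100)$.
For a cube centred in one of these, $10B_Q\subset B(v,\ell/50)$. Also
$y_Q'\notin B(v,\ell/25)$, because $d(y_Q')\ge\ell$. By Lemma~\ref{touch},
applied to finite subfamilies, the cubes centred in $B(v,\ell/100)$
contribute at most $C\ell^\tau e^{-tk(x_A)}$. Since
$\tau+t/\beta=n+\theta$, the total assigned to $A$ is
\[
\lesssim(L/\ell)^nL^\tau\ell^{ta_1}
=\ell^{\,n+\theta-t\eta-(n+\tau)\beta\eta}\le\ell^n=|A| .
\]
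Summing over $A$ proves the lemma.
\end{proof}

The last lemma finds, near each cube, a Whitney cube almost as large as
its shadow. For $A\in\W_{j,m}$ let
$L_A=w+\sup_{Q\subset S(A)}|x_Q-x_A|$. Then $S(A)\subset B(x_A,CL_A)$ and
$L_A\lesssim r$.

\begin{lem}\label{room}
Let $0<\eps\le1$. For each $A\in\W_{j,m}$ there is a cube $R=R(A)\in\W$,
of side $\rho$, such that
\[
L_A(L_A/r)^\eps\lesssim\rho\lesssim L_A,\qquad |x_R-x_A|\lesssim\rho,
\qquad k(x_R)\ge m+\log(\rho/w)-C .
\]
\end{lem}

\begin{proof}
Write $L=L_A$. If $L\le8\sqrt n\,w$, take $R=A$. Otherwise some geodesic
$\gamma=\gamma_Q$ meets $A$ at a time $s_0\in[m-1,m+2]$ and ends at
distance at least $L/2$ from $x_A$. Let $s_1>s_0$ be the first time with
$|\gamma(s_1)-x_A|=L/4$. By \eqref{speed}, $L\lesssim e^{-\beta s_1}$, so
\eqref{ident} gives
\begin{equation}\label{time}
s_1-s_0\le\log(L/w)+(1+1/\beta)\log(r/L)+C .
\end{equation}
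Put $\psi(s)=d(x_A)+|\gamma(s)-x_A|$ and $\Theta=1+(1+1/\beta)/\eps$. Then
$\psi(s_0)\asymp w$, $\psi(s_1)\asymp L$ and
$\psi'\le d(\gamma)\le\psi$. Let $s_2$ be the last time in $[s_0,s_1]$ at
which $d(\gamma)\ge\psi/\Theta$; this inequality holds at $s_0$. Then
\[
s_2-s_0\ge\log\frac{\psi(s_2)}{\psi(s_0)},\qquad
s_1-s_2\ge\Theta\log\frac{\psi(s_1)}{\psi(s_2)} .
\]
Adding these and using \eqref{time}, we get
$\log(L/\psi(s_2))\le\eps\log(r/L)+C$. A Whitney cube containing
$\gamma(s_2)$ has side $\rho\asymp\psi(s_2)$ and the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(iv)}]
We estimate the sum in \eqref{chain}. Let $\delta=\eta/(2+2/\beta)$. For
the cubes with $L_A\le r^{1+\delta}$, estimate \eqref{class} holds with a
positive exponent, so they contribute at most $C\|\nabla u\|_p$.

For the other cubes apply Lemma~\ref{room}, with $\eps\le1$ so small that
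$n\eps<(\nu-\sigma)/\theta$. Then
$1\lesssim r/\rho\lesssim r^{-2\delta}\lesssim\rho^{-2\delta}$, and by
\eqref{ident},
\[
k(x_R)\ge\frac1\beta\log\frac1\rho
-\Big(1+\frac1\beta\Big)\log\frac r\rho-C\ge a_1\log\frac1\rho-C .
\]
For a sufficiently large fixed $M$, all the cubes $R(A)$ are therefore
among those in Lemma~\ref{sum}, and \eqref{approach} gives
$K(R)\le E+\log(1/\rho)+C$. By \eqref{ident} again,
\begin{equation}\label{neck}
w^{1-n/p}=(w^{-2t})^{1/\theta}\lesssim
(r/\rho)^{-(\nu-\sigma)/\theta}\rho^{-n/q}c_R^{1/\theta}.
\end{equation}

For $i\ge0$, let $\mathcal A(i,R)$ consist of those of these cubes with
$R(A)=R$ and $\lfloor\log^+(r/\rho)\rfloor=i$. Let $g_{i,R}$ be the
supremum of $g_A$ over $\mathcal A(i,R)$, or zero if this family is empty.
The shadows of these cubes lie in $\Theta_iR$, where
$\Theta_i=Ce^{\eps i}$. Since $r\asymp e^i\rho$, only boundedly many $m$
occur for each $j$. So the shadows have bounded overlap for each $j$. The
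values of $w^{1-n/p}$ belong to a geometric progression and are bounded by
\eqref{neck}. Hence
\[
\sum_{A\in\mathcal A(i,R)}f_A\lesssim
e^{-i(\nu-\sigma)/\theta}\,|R|^{-1/q}c_R^{1/\theta}g_{i,R}\,
\chi_{\Theta_iR}.
\]
We use the standard inequality
$\|\sum a_R\chi_{\Theta R}\|_q\le C_{n,q}\Theta^n\|\sum a_R\chi_R\|_q$ for
$a_R\ge0$ and $\Theta\ge1$, which follows from the maximal theorem by
duality; see \cite[Lemma 4.2]{B}. As
$\sum_Rg_{i,R}^p\lesssim\|\nabla u\|_p^p$, H\"older's inequality gives
\[
\Big\|\sum_R\sum_{A\in\mathcal A(i,R)}f_A\Big\|_q\lesssim
e^{i(n\eps-(\nu-\sigma)/\theta)}\,\|\nabla u\|_p
\Big(\sum_Rc_R\Big)^{1/\theta}.
\]
The last sum is finite by Lemma~\ref{sum}, and the bound is summable over
$i$.
\end{proof}

\section{Explicit bounds for the optimal exponent}\label{s:expl}

\begin{cor}\label{explicit}
In the setting of Theorem~\ref{main}, let $p_1=P(n-1,b)$.
\begin{enumerate}
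\item[(a)] We have
$p_1\le p_0\le\max\{p_1,P(\lambda,b_{\lambda/(n-1)})\}$. If
$\lambda>n-1$, the right side is strictly smaller than $P(\lambda,b)$.
\item[(b)] If $\lambda=n-1$ or \eqref{range} holds, then \eqref{poincare}
holds on all of $\GG(\beta,\lambda)$ if and only if $p>p_1$.
\item[(c)] We have $p_0>p_1$ if $\lambda>n-1$ and
\[
q<\frac{n(n-1-(n+1)\beta)}{(n-1)(1+3\beta)} .
\]
\item[(d)] Let $\lambda=n$ and fix $q<n$. For small $\beta$ we have
$n-nb-p_0\asymp\beta^{2-1/n}$, with constants depending only on $n$ and
$q$, and \eqref{poincare} holds on all of $\GG(\beta,n)$ if and only if
$p\ge p_0$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $1<n-nb$, we have $\lambda/(n-1)<1/\beta$. The bound
$D(a)\le(n-1)a$ gives
\begin{equation}\label{upper}
n-1\le\Lambda_\lambda(t)\le
\max\Big\{n-1,\ \lambda-t\Big(\frac\lambda{n-1}-1\Big)\Big\}.
\end{equation}
The inequalities in (a) follow from \eqref{sign1} and \eqref{sign}. At
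$p=P(\lambda,b)$ we have $\sigma=\lambda$. If $\lambda>n-1$, this exceeds
both terms of the maximum, which gives the strict inequality.

At $p=p_1$ we have
\[
\sigma=n-1,\qquad t=\frac{b\,(n+(n-1)q)}{2(n-nb-q)} .
\]
Condition \eqref{range} says exactly that this $t$ is at least $n-1$. So
in both cases of (b), \eqref{upper} gives $\Lambda_\lambda(t)=n-1$. Thus
$p_0=p_1$, and Theorem~\ref{main}\,(iii) applies.

The condition on $q$ in (c) says that $2t<n-1$ at $p=p_1$. If
$\Lambda_n(t)$ were $n-1$, then Theorem~\ref{main}\,(iv) for the class
$\GG(\beta,n)$ would contradict Proposition~\ref{flat}. So
$\Lambda_n(t)>n-1$. By concavity, $D(a)-t(a-1)>n-1$ for all $a>1$ close
to $1$, and for these $a$ we have $D(a)\le\lambda$. Hence
$\Lambda_\lambda(t)>\sigma$, that is, $p_0>p_1$.

In (d), the inequalities $p_1\le p_0\le n-nb$ show that $t\asymp\beta$ at
$p=p_0$. So Theorem~\ref{main}\,(iv) applies for small $\beta$. By
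Theorem~\ref{D},
\[
n-\sigma=n-\Lambda_n(t)\asymp\inf_{a\ge1}\big(a^{1-n}+t(a-1)\big)
\asymp\beta^{1-1/n}.
\]
Finally $p_0=P(\sigma,b)$, so $n-nb-p_0\asymp b(n-\sigma)$.
\end{proof}

\begin{rem}\label{duality}
The function $D$ cannot be avoided in \eqref{p0}. Take $q=1$ and
$\lambda=n$. Each $t>0$ comes from one $p\in(1,n)$, and there is one
$\beta$ for which $\sigma=\Lambda_n(t)$, that is, $p=p_0$. Thus the
function $\beta\mapsto p_0$ determines $\Lambda_n$. Since $D$ is concave,
continuous and nondecreasing, it then also determines
$D(a)=\inf_{t>0}(\Lambda_n(t)+t(a-1))$.
\end{rem}

\section{An application to the Neumann problem}\label{s:neu}

Let $\mathbf A$ be a bounded, measurable, symmetric and uniformly elliptic
matrix function on $G$. For $1<q<2$, let $V$ be the space of
$u\in L^q(G)$ with $\nabla u\in L^2(G)$. The Neumann problem is called
\emph{$q$-solvable} if for every $f\in L^{q/(q-1)}(G)$ of mean zero there
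is $u\in V$ with
\[
\int_G\mathbf A\nabla u\cdot\nabla\phi\,dx=\int_Gf\phi\,dx
\qquad\text{for all }\phi\in V .
\]
By \cite[Section 6.10.1]{M}, this is equivalent to the $(q,2)$-Poincar\'e
inequality. In \cite[Section 6]{HMV}, $q$-solvability for all $q<2$ is
deduced from $\beta\ge(n-2)/(n+2)$. We obtain the exact condition for each
$q$ in a range.

\begin{cor}
Let $n\ge3$ and $4(n-1)/(3n-4)\le q<2$. The Neumann problem is
$q$-solvable on every domain with a $\beta$-quasihyperbolic boundary
condition if and only if
\[
\beta>\frac{q(n-2)}{nq+4}.
\]
\end{cor}

\begin{proof}
Take $p=2$. The lower bound on $q$ says that $t\ge n-1$, so
$\Lambda_n(t)=n-1$ by \eqref{upper}. The condition on $\beta$ says that
$\sigma>n-1$. It is necessary by Proposition~\ref{flat}. If $q<n-nb$, it
is sufficient by Theorem~\ref{main}\,(i) and \eqref{sign}. Otherwise
$2>n-nb$, and the $(2,2)$-inequality of \cite{JK} applies.
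\end{proof}

\end{document}
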